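\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,enumerate,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{setting}[lemma]{Setting}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\RV}{\operatorname{RV}}
\newcommand{\Cost}{\operatorname{Cost}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A short proof that multilevel Picard approximations\\
overcome the curse of dimensionality\\ for semilinear heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hutzenthaler, Jentzen, Kruse, Nguyen, and von Wurstemberger showed that multilevel
Picard approximations solve semilinear heat equations with Lipschitz,
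gradient-independent nonlinearities at a cost which is polynomial in the dimension and
almost quadratic in the reciprocal accuracy. Their proof and its later variants bound
the error of an iterate by the errors of all earlier iterates and then solve this
full-history inequality. In this article we observe that no such inequality is needed.
The mean and the variance of the approximations satisfy exact one-step recursions, and
these control the residual in the fixed-point equation. This gives a short proof of the
theorem for the same algorithm, under the same hypotheses, and with the same explicit
constant.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Semilinear parabolic partial differential equations (PDEs) in many variables arise, for
example, when large portfolios are priced under default risk. Grid-based methods for
such equations have a cost which is exponential in the dimension. Hutzenthaler et
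al.~\cite{HJKNW} proved that a variant of the multilevel Picard (MLP) approximations of
E et al.~\cite{EHJK} avoids this growth for heat equations with Lipschitz,
gradient-independent nonlinearities. The purpose of this article is to give a simpler
proof of their main result, \cite[Theorem~3.8]{HJKNW}, which is
Theorem~\ref{thm:main} below. We first state its consequence for a sequence of PDEs of
increasing dimension, which is \cite[Theorem~1.1]{HJKNW}. Throughout, $\|\cdot\|$ is the
Euclidean norm, $\|X\|_r=(\E[|X|^r])^{1/r}$ for real random variables $X$, and Brownian
motions have continuous paths.

\begin{theorem}\label{thm:intro}
Let $T\in(0,\infty)$, $L,p\in[0,\infty)$, $\Theta=\bigcup_{n\in\N}\Z^n$. For $d\in\N$ let
$\xi_d\in\R^d$, $g_d\in C(\R^d,\R)$, $f_d\in C([0,T]\times\R^d\times\R,\R)$. Assume that
$\sup_d\|\xi_d\|<\infty$ and that, for all values of the arguments,
\[
 |f_d(t,x,0)|+|g_d(x)|\le L(1+\|x\|^p),\qquad |f_d(t,x,v)-f_d(t,x,w)|\le L|v-w|.
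\]
Write $(F_dV)(t,x)=f_d(t,x,V(t,x))$. Let $W^{d,\theta}$, $d\in\N$, $\theta\in\Theta$, be
independent standard Brownian motions in $\R^d$. Let $\cR^\theta$, $\theta\in\Theta$, be
i.i.d.\ continuous processes on $[0,T]$, independent of the Brownian motions, with
$\cR^\theta_t\in[t,T]$ uniformly distributed on $[t,T]$. For $d,n,M\in\N$,
$\theta\in\Theta$ let $U^{d,\theta}_{-1,M}=U^{d,\theta}_{0,M}=0$ and
\begin{multline}\label{eq:scheme}
 U^{d,\theta}_{n,M}(t,x)=\frac1{M^n}\sum_{i=1}^{M^n}g_d\big(x+W^{d,(\theta,0,-i)}_{T-t}\big)\\
 +\sum_{l=0}^{n-1}\frac{T-t}{M^{n-l}}\sum_{i=1}^{M^{n-l}}
 \Big(F_dU^{d,(\theta,l,i)}_{l,M}-\one_\N(l)F_dU^{d,(\theta,-l,i)}_{l-1,M}\Big)
 \Big(\cR^{(\theta,l,i)}_t,x+W^{d,(\theta,l,i)}_{\cR^{(\theta,l,i)}_t-t}\Big).
\end{multline}
Let $\Cost_{d,n}$ be the number of scalar standard normal variables drawn in one
evaluation of $U^{d,\theta}_{n,n}(t,x)$ (cf.\ \eqref{eq:cost} below). Then
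\begin{enumerate}[(i)]
\item for every $d\in\N$ the terminal value problem
\begin{equation}\label{eq:pde}
 \partial_tu_d+\tfrac12\Delta_xu_d+F_du_d=0\ \text{ on }(0,T)\times\R^d,\qquad u_d(T,\cdot)=g_d,
\end{equation}
has exactly one viscosity solution $u_d\in C([0,T]\times\R^d,\R)$ of at most polynomial
growth, and
\item for every $\delta\in(0,\infty)$ there are $C\in(0,\infty)$ and
$n\colon\N\times(0,1]\to\N$ such that for all $d\in\N$, $\varepsilon\in(0,1]$ we have
\[
 \Cost_{d,n_{d,\varepsilon}}\le Cd^{1+p(1+\delta)}\varepsilon^{-2(1+\delta)}
 \quad\text{and}\quad
 \big\|U^{d,0}_{n_{d,\varepsilon},n_{d,\varepsilon}}(0,\xi_d)-u_d(0,\xi_d)\big\|_2\le\varepsilon .
\]
\end{enumerate}
\end{theorem}

Let us describe the idea of the proof, suppressing $d$, $M$, and $\theta$. The
approximation $U_n$ is a sum over the levels $l<n$ of averages of $M^{n-l}$ independent
copies of a random variable $D_l$, and the law of $D_l$ does not depend on $n$. Passing
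from $n$ to $n+1$ multiplies all sample sizes by $M$ and adds one level. Hence
\begin{equation}\label{eq:onestep}
 \E[U_{n+1}]=\E[U_n]+\E[D_n],\qquad \Var(U_{n+1})=\frac{\Var(U_n)+\Var(D_n)}{M}.
\end{equation}
It follows that the single function $q_n=\Var(U_n)+\E[D_n^2]$ satisfies a closed linear
inequality $q_{n+1}\le q_n/M+2L^2T\,Kq_n$, where $K$ is the Duhamel operator of the heat
equation. The exact solution plays no role in this inequality. Moreover, $q_n$ dominates
the mean square of $U_n-\E[U_{n+1}]$, and $\E[U_{n+1}]$ is the expected image of $U_n$
under the Picard map. Thus $U_n$ has a small residual, and the classical Gronwall lemma
turns the residual into an error bound.

Next we compare this argument with earlier ones. The proof in \cite{HJKNW} inserts the
exact solution into every level difference. It then needs an infinite family of
semi-norms, an a priori bound for the solution, and a full-history inequality in two
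indices, to which a discrete Gronwall inequality is applied. Giles et al.~\cite{GJW}
develop an abstract version of that argument. The most economical proofs known to us are
obtained by specializing Hutzenthaler et al.~\cite{HJKN,HJKP}, which treat more general
equations and error criteria. They also use an a priori bound for the solution and a
full-history inequality for the errors, and they solve the latter with dedicated
function-valued Gronwall inequalities. The proof below uses no family of semi-norms, no
a priori bound, no full-history error inequality, and no Gronwall inequality other than
the classical one. We have not seen the one-step inequality for $q_n$, or its use as a
residual bound, in the literature on MLP approximations.

The other ingredients are known. Independence through disjoint index sets, the telescoping
formula for the mean, averaging along $\xi+W_t$, the cost bound $d(5M)^n$, and the final
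choice of the number of iterations come from \cite{HJKNW}, and we prove again what we
use. The formula for the variance of a multilevel estimator is basic to the work of
Heinrich~\cite{Heinrich} and Giles~\cite{Giles}. Bounding an error by a residual is
familiar from Banach's fixed-point theorem. Exponential weights in time go back to
Bielecki~\cite{Bielecki}. They appear in \cite[Proposition~2.2]{HJKN} and, as we recall,
in the MLP analysis of Hutzenthaler et al.~\cite{HKN}, where scalar Gronwall-type
recursions are also treated by means of two-step recursions.

Section~\ref{sec:error} contains the error analysis. In Section~\ref{sec:cost} we count
random variables and prove Theorems~\ref{thm:main} and~\ref{thm:intro}. The proof of
Theorem~\ref{thm:main} relies on textbook facts only. For the passage to viscosity
solutions in Theorem~\ref{thm:intro} we quote, as does \cite{HJKNW}, the Feynman--Kac
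formula of Beck et al.~\cite{BHJ}, which does not involve the algorithm.

\section{Error analysis for multilevel Picard approximations}\label{sec:error}

In this section we group the algorithm by levels (Subsection~\ref{sub:setting}) and
record the consequences of independence (Subsection~\ref{sub:properties}). We then prove
the one-step inequality (Subsection~\ref{sub:onestep}) and the error bound
(Subsection~\ref{sub:bound}).

\subsection{Setting}\label{sub:setting}

\begin{setting}\label{setting}
Let $d\in\N$, $T\in(0,\infty)$, $L\in[0,\infty)$, $\xi\in\R^d$,
$\Theta=\bigcup_{n\in\N}\Z^n$. On a probability space $(\Omega,\mathcal F,\P)$ let
$W^\theta$, $\theta\in\Theta$, be independent standard Brownian motions in $\R^d$. Let
$\cR^\theta$, $\theta\in\Theta$, be i.i.d.\ continuous processes on $[0,T]$, independent
of the Brownian motions, with $\cR^\theta_t\in[t,T]$ uniformly distributed on $[t,T]$.
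Let $f\in C([0,T]\times\R^d\times\R,\R)$, $g\in C(\R^d,\R)$,
$u\in C([0,T]\times\R^d,\R)$ grow at most polynomially, write
$(FV)(t,x)=f(t,x,V(t,x))$, and assume for all $t\in[0,T]$, $x\in\R^d$, $v,w\in\R$ that
$|f(t,x,v)-f(t,x,w)|\le L|v-w|$ and
\begin{equation}\label{eq:fixed}
 u(t,x)=\E\Big[g(x+W^0_{T-t})+\int_t^T(Fu)(s,x+W^0_{s-t})\,ds\Big].
\end{equation}
Write $Y^\theta_{t,x}=(\cR^\theta_t,x+W^\theta_{\cR^\theta_t-t})$. For $n\in\N_0$,
$M,l,i\in\N$, $\theta\in\Theta$ define recursively
\begin{align}
 U^\theta_{n,M}(t,x)&=\sum_{k=0}^{n-1}\frac1{M^{n-k}}\sum_{j=1}^{M^{n-k}}D^{\theta,j}_{k,M}(t,x),
 \label{eq:U}\\
 D^{\theta,i}_{0,M}(t,x)&=g\big(x+W^{(\theta,0,-i)}_{T-t}\big)+(T-t)(F0)\big(Y^{(\theta,0,i)}_{t,x}\big),
 \label{eq:D0}\\
 D^{\theta,i}_{l,M}(t,x)&=(T-t)\big(FU^{(\theta,l,i)}_{l,M}-FU^{(\theta,-l,i)}_{l-1,M}\big)
 \big(Y^{(\theta,l,i)}_{t,x}\big).\label{eq:Dl}
\end{align}
Finally, let
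\[
 a=\|g(\xi+W^0_T)\|_2+\Big(T\int_0^T\E\big[|f(s,\xi+W^0_s,0)|^2\big]\,ds\Big)^{1/2}.
\]
\end{setting}

Equations \eqref{eq:U}--\eqref{eq:Dl} are the scheme \eqref{eq:scheme}, with the samples
of $g$ assigned to level $0$. In particular, $U^\theta_{0,M}=0$. Polynomial growth gives
$a<\infty$.

For a Borel function $h$ on $[0,T]\times\R^d$ which is nonnegative or grows at most
polynomially, put
\[
 (Kh)(t,x)=\int_t^T\E\big[h(s,x+W^0_{s-t})\big]\,ds,\qquad
 \av h_t=\E\big[h(t,\xi+W^0_t)\big].
\]
Both operations are linear and monotone, and $K$ preserves polynomial growth. By Fubini's
theorem,
\begin{equation}\label{eq:K}
 (T-t)\,\E\big[h(Y^\theta_{t,x})\big]=(Kh)(t,x)
 \qquad\text{and}\qquad
 \av{Kh}_t=\int_t^T\av h_s\,ds .
\end{equation}
The first identity holds because $\cR^\theta_t$ is uniform on $[t,T]$ and independent of
$W^\theta$. The second holds because the law of $W^0_s$ is the convolution of the laws of
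$W^0_t$ and $W^0_{s-t}$. With $G(t,x)=\E[g(x+W^0_{T-t})]$, equation \eqref{eq:fixed} reads
$u=G+K(Fu)$.

For the rest of this section we fix $M\in\N$ and omit it from the subscripts. Means,
variances, and norms $\|\cdot\|_2$ of random fields are taken at each point $(t,x)$, so
they are functions on $[0,T]\times\R^d$.

\subsection{Elementary properties of the approximations}\label{sub:properties}

The following lemma collects the routine facts. In view of its first item, we omit the
superscripts $\theta,i$ whenever only the law matters.

\begin{lemma}[Independence and moments]\label{lem:basic}
Assume Setting~\ref{setting} and let $n\in\N_0$. Then
\begin{enumerate}[(i)]
\item\label{it:law} the fields $U^\theta_n$ and $D^{\theta,i}_n$ are jointly measurable, and
their laws at a given point depend neither on $\theta$ nor on $i$,
\item\label{it:ind} for fixed $\theta,t,x$ the variables $D^{\theta,i}_l(t,x)$,
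$(l,i)\in\N_0\times\N$, are independent, and so are the two variables $U^1_{n+1}(t,x)$
and $U^2_n(t,x)$,
\item\label{it:D} we have $\E[D_{n+1}^2]\le L^2T\,K\big(\E[|U^1_{n+1}-U^2_n|^2]\big)$,
\item\label{it:growth} the functions $\|U_n\|_2$ and $\|D_n\|_2$ grow at most polynomially, and
\item\label{it:mean} we have $\E[U_{n+1}]=G+K(\E[FU_n])$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Let $Z^\theta=(W^{(\theta,\vartheta)},\cR^{(\theta,\vartheta)})_{\vartheta\in\Theta}$. The
law of $Z^\theta$ does not depend on $\theta$. Evaluation of a continuous path is jointly
measurable in the path and the time, so induction on $n$ gives measurable maps $\Psi_n$,
not depending on $\theta$, with $U^\theta_n(t,x)=\Psi_n(t,x,Z^\theta)$. Therefore
$D^{\theta,i}_l(t,x)$ is a measurable function, depending only on $l$, of $(t,x)$ and the
independent objects
\[
 W^{(\theta,0,i)},\ \cR^{(\theta,0,i)},\ W^{(\theta,0,-i)}\quad(l=0),
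 \qquad
 W^{(\theta,l,i)},\ \cR^{(\theta,l,i)},\ Z^{(\theta,l,i)},\ Z^{(\theta,-l,i)}\quad(l\ge1).
\]
For fixed $\theta$, different pairs $(l,i)$ use disjoint sets of indices. The same is true
of $Z^1$ and $Z^2$. This proves \eqref{it:law} and \eqref{it:ind}.

In \eqref{eq:Dl} the point $Y^{(\theta,l,i)}_{t,x}$ is independent of
$(Z^{(\theta,l,i)},Z^{(\theta,-l,i)})$, and this pair has the law of $(Z^1,Z^2)$. We apply
the Lipschitz condition, condition on the point, and use \eqref{eq:K} to obtain
\[
 \E\big[D_{n+1}(t,x)^2\big]\le L^2(T-t)\,K\big(\E[|U^1_{n+1}-U^2_n|^2]\big)(t,x).
\]
This proves \eqref{it:D}. Next, $\|D_0\|_2$ grows at most polynomially because $f$ and $g$
do. If $\|D_0\|_2,\dots,\|D_n\|_2$ do, then so do $\|U_n\|_2$ and $\|U_{n+1}\|_2$ by
\eqref{eq:U}, and hence $\|D_{n+1}\|_2$ by \eqref{it:D}. This proves \eqref{it:growth}.

Since $|FU_l|\le|F0|+L|U_l|$, item \eqref{it:growth} justifies the same conditioning for
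first moments. It gives $\E[D_0]=G+K(\E[FU_0])$ and
$\E[D_l]=K(\E[FU_l])-K(\E[FU_{l-1}])$ for $l\ge1$. The sum
$\E[U_{n+1}]=\sum_{l=0}^n\E[D_l]$ thus telescopes to \eqref{it:mean}.
\end{proof}

\subsection{A one-step inequality}\label{sub:onestep}

The next lemma is the key step of the proof.

\begin{lemma}[One-step inequality]\label{lem:onestep}
Assume Setting~\ref{setting} and let $q_n=\Var(U_n)+\E[D_n^2]$ for $n\in\N_0$. Then for all
$n\in\N_0$ we have
\[
 \big\|U_n-\E[U_{n+1}]\big\|_2^2\le q_n
 \qquad\text{and}\qquad
 q_{n+1}\le\frac{q_n}{M}+2L^2T\,Kq_n .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:onestep}]
By \eqref{eq:U} and Lemma~\ref{lem:basic},
\[
 \E[U_n]=\sum_{l=0}^{n-1}\E[D_l],\qquad \Var(U_n)=\sum_{l=0}^{n-1}\frac{\Var(D_l)}{M^{n-l}} .
\]
These formulas imply the recursions \eqref{eq:onestep}, and therefore
\[
 \big\|U_n-\E[U_{n+1}]\big\|_2^2=\Var(U_n)+(\E[D_n])^2\le q_n,
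 \qquad
 \Var(U_{n+1})\le\frac{q_n}M .
\]
Since $U^1_{n+1}$ and $U^2_n$ are independent at each point, it follows that
\[
 \E\big[|U^1_{n+1}-U^2_n|^2\big]=\Var(U_{n+1})+\big\|U_n-\E[U_{n+1}]\big\|_2^2\le2q_n .
\]
Lemma~\ref{lem:basic}\eqref{it:D} now gives $\E[D_{n+1}^2]\le2L^2T\,Kq_n$. Adding
$\Var(U_{n+1})\le q_n/M$ finishes the proof.
\end{proof}

\subsection{Upper bound for the approximation error}\label{sub:bound}

We now iterate Lemma~\ref{lem:onestep} and pass from the residual to the error.

\begin{theorem}\label{thm:error}
Assume Setting~\ref{setting} and let $n\in\N_0$, $M\in\N$. Then
\[
 \big\|U^0_{n,M}(0,\xi)-u(0,\xi)\big\|_2\le a\,e^{LT}e^{M/2}\Big(\frac{1+2L^2T^2}{M}\Big)^{n/2}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:error}]
Let $\rho=(1+2L^2T^2)/M$. We first show for all $k\in\N_0$, $t\in[0,T]$ that
\begin{equation}\label{eq:q}
 \av{q_k}_t\le a^2\rho^ke^{M(1-t/T)} .
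\end{equation}
We have $q_0=\E[D_0^2]$. Apply to \eqref{eq:D0} the triangle inequality in
$L^2(\mu_t\otimes\P)$, where $\mu_t$ is the law of $\xi+W^0_t$. By \eqref{eq:K} this gives
\[
 \av{q_0}_t^{1/2}\le\|g(\xi+W^0_T)\|_2+\Big((T-t)\int_t^T\av{(F0)^2}_s\,ds\Big)^{1/2}\le a ,
\]
so \eqref{eq:q} holds for $k=0$. If it holds for $k$, then Lemma~\ref{lem:onestep},
\eqref{eq:K}, and $\int_t^Te^{M(1-s/T)}\,ds\le\frac TMe^{M(1-t/T)}$ yield
\[
 \av{q_{k+1}}_t\le\frac{\av{q_k}_t}M+2L^2T\int_t^T\av{q_k}_s\,ds
 \le a^2\rho^ke^{M(1-t/T)}\Big(\frac1M+\frac{2L^2T^2}M\Big).
\]
This proves \eqref{eq:q}.

Now let $\eta=\|U_n-u\|_2$. Subtracting $u=G+K(Fu)$ from
Lemma~\ref{lem:basic}\eqref{it:mean} gives
$|\E[U_{n+1}]-u|\le K(\E[|FU_n-Fu|])\le L\,K\eta$. Hence, by Lemma~\ref{lem:onestep},
\[
 \eta\le\big\|U_n-\E[U_{n+1}]\big\|_2+\big|\E[U_{n+1}]-u\big|\le\sqrt{q_n}+L\,K\eta .
\]
We apply $\av\cdot_t$ and use $\av{\sqrt{q_n}}_t\le\av{q_n}_t^{1/2}$, \eqref{eq:q}, and
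\eqref{eq:K} to obtain
\[
 \av\eta_t\le a\rho^{n/2}e^{M/2}+L\int_t^T\av\eta_s\,ds,\qquad t\in[0,T].
\]
The function $t\mapsto\av\eta_t$ is measurable, and it is bounded because $\eta$ grows at
most polynomially. Gronwall's lemma thus gives
$\eta(0,\xi)=\av\eta_0\le a\rho^{n/2}e^{M/2}e^{LT}$, as claimed.
\end{proof}

\section{Analysis of the computational complexity}\label{sec:cost}

In this section we bound the cost (Subsection~\ref{sub:count}) and balance it against the
error (Subsection~\ref{sub:main}). The balancing follows \cite[Corollary~3.7]{HJKNW}.

\subsection{Number of random variables}\label{sub:count}

One evaluation of $U^\theta_{n,M}$ draws $dM^n$ scalar normal variables for the samples of
$g$. In addition, each of the $M^{n-l}$ samples on level $l$ needs $d$ normal variables,
one uniform variable, one evaluation of an $l$-th iterate and, if $l\ge1$, one evaluation
of an $(l-1)$-th iterate. The total number $\RV_{n,M}$ of scalar random variables
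therefore satisfies, for all $n,M\in\N$,
\begin{equation}\label{eq:cost}
 \RV_{0,M}=0,\qquad
 \RV_{n,M}\le dM^n+\sum_{l=0}^{n-1}M^{n-l}\big(d+1+\RV_{l,M}+\one_\N(l)\RV_{l-1,M}\big).
\end{equation}
This is the cost model of \cite{HJKNW}.

\begin{lemma}[Cost bound]\label{lem:cost}
Let $d\in\N$ and let $(\RV_{n,M})_{n\in\N_0,M\in\N}\subseteq\N_0$ satisfy \eqref{eq:cost}.
Then $\RV_{n,M}\le d(5M)^n$ for all $n\in\N_0$, $M\in\N$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
The case $n=0$ is clear. If the bound holds for all indices below $n$, then the bracket in
\eqref{eq:cost} is at most $4d(5M)^l$. Hence
$\RV_{n,M}\le dM^n\big(1+4\sum_{l=0}^{n-1}5^l\big)=d(5M)^n$.
\end{proof}

\subsection{Proofs of the main results}\label{sub:main}

The following theorem is \cite[Theorem~3.8]{HJKNW}, including its constant. It is stated
there for $L>0$ and $\cR^\theta_t=t+(T-t)\mathfrak r^\theta$ with $\mathfrak r^\theta$
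uniform on $[0,1]$, which is a special case of Setting~\ref{setting}.

\begin{theorem}\label{thm:main}
Assume Setting~\ref{setting}, let $\delta\in(0,\infty)$, $\varepsilon\in(0,1]$, let
$(\RV_{n,M})_{n\in\N_0,M\in\N}\subseteq\N_0$ satisfy \eqref{eq:cost}, and let
\[
 C=\max\bigg\{100,\ 5e\,(ae^{LT})^{2+\delta}\,
 \sup_{n\in\N}\frac{(n+1)(4+8LT)^{n(2+\delta)}}{n^{n\delta/2}}\bigg\}.
\]
Then
\begin{enumerate}[(i)]
\item we have $C<\infty$, and
\item there is $N\in\N$ such that $\RV_{N,N}\le Cd\varepsilon^{-(2+\delta)}$ and
$\sup_{n\ge N}\|U^0_{n,n}(0,\xi)-u(0,\xi)\|_2\le\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Item (i) holds because $a<\infty$ and $n^{n\delta/2}$ grows faster than every exponential.
Let $c=ae^{LT}$, $\kappa=\sqrt e\,(1+2LT)$, and $b_n=c\kappa^nn^{-n/2}$. Since
$1+2L^2T^2\le(1+2LT)^2$, Theorem~\ref{thm:error} gives
$\|U^0_{n,n}(0,\xi)-u(0,\xi)\|_2\le b_n$. As $b_n\to0$, there is a smallest $N\in\N$ with
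$\sup_{n\ge N}b_n\le\varepsilon$. It remains to bound $\RV_{N,N}$.

If $N=1$, then $\RV_{N,N}\le5d\le Cd\varepsilon^{-(2+\delta)}$ by Lemma~\ref{lem:cost}.
Otherwise $N=n+1$ with $n\in\N$ and $\varepsilon<b_n$. Then Lemma~\ref{lem:cost} and
$(n+1)^n\le en^n$ give
\[
 \varepsilon^{2+\delta}\RV_{N,N}\le b_n^{2+\delta}\,d\,5^{n+1}e(n+1)n^n
 =5e\,c^{2+\delta}\,\frac{(n+1)(5\kappa^{2+\delta})^n}{n^{n\delta/2}}\,d\le Cd .
\]
In the last step we used $5\kappa^{2+\delta}\le(\sqrt5\,\kappa)^{2+\delta}\le(4+8LT)^{2+\delta}$,
which holds as $5e<16$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
We use the following case of \cite[Corollary~3.9]{BHJ}. Suppose that $f_d$ and $g_d$ are
continuous and grow at most polynomially, and that $f_d(t,x,\cdot)$ is Lipschitz continuous
uniformly in $(t,x)$. Then \eqref{eq:pde} has exactly one continuous viscosity solution
of at most polynomial growth, and this solution satisfies \eqref{eq:fixed} with $f=f_d$,
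$g=g_d$. This gives (i) and shows that Setting~\ref{setting} holds for every $d$.

Let $a_d$ be the corresponding value of $a$. Fix an integer $k\ge\max\{p,1\}$, let $X$ be a
scalar standard normal variable, and put $\beta=\sup_d\|\xi_d\|+\sqrt T\,\|X\|_{2k}$. For
$s\in[0,T]$, Minkowski's inequality applied to the $d$ squared coordinates gives
$\big\|\,\|W^{d,0}_s\|^2\big\|_k\le dT\|X\|_{2k}^2$. Together with Jensen's inequality this
yields
\[
 \big\|\,\|\xi_d+W^{d,0}_s\|^p\big\|_2\le\big\|\,\|\xi_d+W^{d,0}_s\|\,\big\|_{2k}^p\le\beta^pd^{p/2}.
\]
Hence $a_d\le L(1+T)(1+\beta^p)d^{p/2}$. Apply Theorem~\ref{thm:main} with $2\delta$ in
place of $\delta$, and let $n_{d,\varepsilon}$ be the resulting $N$. The constant of that
theorem is then at most $C'd^{p(1+\delta)}$, where $C'$ depends only on
$T,L,p,\beta,\delta$. Since $\Cost_{d,n}\le\RV_{n,n}$, item (ii) follows.
\end{proof}

{\small
\begin{thebibliography}{10}

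\bibitem{BHJ}
C.~Beck, M.~Hutzenthaler, and A.~Jentzen.
On nonlinear Feynman--Kac formulas for viscosity solutions of semilinear parabolic partial
differential equations. \emph{Stoch. Dyn.} 21 (2021). arXiv:2004.03389.

\bibitem{Bielecki}
A.~Bielecki.
Une remarque sur la m\'ethode de Banach--Cacciopoli--Tikhonov dans la th\'eorie des
\'equations diff\'erentielles ordinaires.
\emph{Bull. Acad. Polon. Sci. Cl. III} 4 (1956), 261--264.

\bibitem{EHJK}
W.~E, M.~Hutzenthaler, A.~Jentzen, and T.~Kruse.
Multilevel Picard iterations for solving smooth semilinear parabolic heat equations.
\emph{Partial Differ. Equ. Appl.} 2 (2021), 80. arXiv:1607.03295.

\bibitem{Giles}
M.~B. Giles.
Multilevel Monte Carlo path simulation. \emph{Oper. Res.} 56 (2008), 607--617.

\bibitem{GJW}
M.~B. Giles, A.~Jentzen, and T.~Welti.
Generalised multilevel Picard approximations. arXiv:1911.03188 (2019).

\bibitem{Heinrich}
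S.~Heinrich.
Monte Carlo complexity of global solution of integral equations.
\emph{J. Complexity} 14 (1998), 151--175.

\bibitem{HJKN}
M.~Hutzenthaler, A.~Jentzen, T.~Kruse, and T.~A. Nguyen.
Multilevel Picard approximations for high-dimensional semilinear second-order PDEs with
Lipschitz nonlinearities. arXiv:2009.02484 (2020).

\bibitem{HJKNW}
M.~Hutzenthaler, A.~Jentzen, T.~Kruse, T.~A. Nguyen, and P.~von Wurstemberger.
Overcoming the curse of dimensionality in the numerical approximation of semilinear
parabolic partial differential equations.
\emph{Proc. R. Soc. A} 476 (2020), 20190630. arXiv:1807.01212.

\bibitem{HJKP}
M.~Hutzenthaler, A.~Jentzen, B.~Kuckuck, and J.~L. Padgett.
Strong $L^p$-error analysis of nonlinear Monte Carlo approximations for high-dimensional
semilinear partial differential equations. arXiv:2110.08297 (2021).

\bibitem{HKN}
M.~Hutzenthaler, T.~Kruse, and T.~A. Nguyen.
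Multilevel Picard approximations for McKean--Vlasov stochastic differential equations.
arXiv:2103.10870 (2021).

\end{thebibliography}
}

\end{document}
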